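# Detachment of soliton branches in a rotating ring lattice: Exact ordering of states for negative nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an attractive condensate on a rotating ring that carries a sinusoidal lattice of $q\ge2$ sites. Numerical work has shown that the lattice can detach a soliton branch from the Bloch band and create a new ground state. We prove that this happens for every $q$ and every attraction, using a correlation inequality that orders the Fourier harmonics of the density at any lattice depth. There are three thresholds in the attraction: a soliton branch detaches, a soliton becomes the ground state of the ring at rest, and the Bloch wave becomes unstable. Each is crossed only once and none increases with lattice depth. All three obey explicit bounds that fix their exponential decay in a deep lattice. The lowest nodeless state at rest is centered on a lattice site and is linearly stable, and a soliton ground state persists under rotation. For three sites, any nonzero lattice separates the thresholds and makes the transition discontinuous.

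## I. Introduction

An attractive condensate on a ring can spread around it or gather into a soliton. A lattice changes this competition and removes the integrability that makes the uniform ring solvable. Tekverk, Siebor and Das [1] mapped the resulting spectrum numerically for $q\le3$ sites, complementing studies of repulsive interactions [2,3]. The most prominent feature they found is that a deepening lattice pushes soliton branches off the main branch, creating new ground states. They also observed that the lower branches have a density peak at a lattice minimum and are generally stable. Their analytical criterion for detachment, $g<-j^2\pi/2$ for branch $j$, applies only without a lattice.

Other results concern limiting cases or bifurcations. Without a lattice the states are elliptic functions [4], and the ground state becomes a soliton at $|g|=\frac\pi2(1-4\Omega^2)$, where $\Omega$ is the rotation rate [5,6]. In the tight-binding model the transition is discontinuous for three to five sites [7]. Symmetry-breaking bifurcations have been established for localized symmetric potentials [8]. These works leave open whether a ring lattice of finite depth has a single threshold, and how it depends on the depth.

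We answer these questions analytically for all $q\ge2$, by treating the harmonics of the self-consistent potential as ferromagnetic couplings. The doubling argument we use is due to Ginibre [9]. It was extended to phase-shifted couplings in Ref. [10] and to linear Schrödinger operators by Miyao [11], in an operator form related to Lieb's reflection positivity [12]. We extend it to compare a rotating ring with one at rest, and apply it to the nonlinear problem. We also borrow Fourier rearrangement [13] and the order arguments of Tarski [14] and Topkis [15].

Section II recasts the model as a fixed-point problem, and Sec. III proves the comparison inequality. We treat detachment in Sec. IV, ground states in Sec. V and stability in Sec. VI. Section VII bounds the thresholds, Sec. VIII treats three sites, and Sec. IX summarizes the results and their limits.

## II. Physical Model

In the units of Ref. [1], stationary states in the frame of the lattice are $2\pi$-periodic solutions of

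$$
\left[\tfrac12(i\partial_\theta+\Omega)^2+V(\theta)-\gamma|\psi|^2\right]\psi=\mu\psi,\qquad \int_0^{2\pi}|\psi|^2d\theta=1, \tag{1}
$$

with $V=V_0\sin^2(q\theta/2)$, $V_0>0$, $q\ge2$ and $\gamma=-g>0$. Integer shifts of $\Omega$ are gauge transformations. We leave aside half-integer $\Omega$ and take $|\Omega|<1/2$ throughout.

A nodeless state with density $\rho$ and current $\alpha$ has bare phase $\delta\phi=\alpha\int\rho^{-1}$. We call $\delta\phi=0$ the *axis* of the spectrum. The states on it are the positive solutions at $\Omega=0$. A state is a *Bloch state* if $\rho$ has period $2\pi/q$, and a *soliton state* otherwise. A *ground state* minimizes the energy at unit norm.

We label a state by its harmonics $r_m=\int\rho\,e^{im\theta}d\theta$, $m\ge1$. A sequence is Bloch if it vanishes unless $q$ divides $m$. Moduli and inequalities of sequences are taken componentwise, $\|\cdot\|$ is the $\ell^2$ norm, and $e_m$ is the $m$th unit sequence. For $J\in\ell^1$ define

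$$
H_\Omega(J)=\tfrac12(i\partial_\theta+\Omega)^2-W_J,\qquad W_J=\sum_{m\ge1}{\rm Re}\,(\bar J_me^{im\theta}). \tag{2}
$$

By Floquet theory [16], its lowest eigenvalue $\lambda_\Omega(J)$ is simple, and the eigenfunction is nodeless with $\delta\phi=-2\pi\Omega$. Let $R_\Omega(J)$ be the harmonics of its density. Both $\lambda$ and $R$ are real-analytic in $J$ and $\Omega$.

Let $c_n$ be the normalized plane-wave coefficients of a wave function. The off-diagonal entries of $H$ in this basis are $-J_m/2$ and $-\bar J_m/2$. Replacing $c_n$ by $|c_n|$ therefore shows that

$$
\lambda_\Omega(J)\le\lambda_\Omega(J')\quad\text{if } J\ge|J'|. \tag{3}
$$

It also shows that for $J\ge0$ we may take $c_n\ge0$, so that $R_\Omega(J)\ge0$.

Set $h=V_0/2$ and $\kappa=\gamma/\pi$. The operator in Eq. (1) is $H_\Omega(he_q+\kappa r)+h-\kappa/2$. Hence the fixed points of

$$
T_\Omega(s)=R_\Omega(he_q+\kappa s) \tag{4}
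$$

are stationary states with $\delta\phi=-2\pi\Omega$. The fixed points of $T_0$ are exactly the states on the axis. Since $\lambda$ is simple, $T_\Omega$ maps Bloch sequences to Bloch sequences.

The map has a compact range. For $|s|\le1$, a constant trial function bounds the kinetic energy of the eigenfunction by $E_k\le\frac18+(h+\kappa)\sum|R_m|$. Cauchy–Schwarz with weights $1+2E_k+(n-\Omega)^2$ gives

$$
2\sum_m|R_m|\le\Big(\sum_n|c_n|\Big)^2\le2+2\pi\sqrt{1+2E_k}.
$$

Thus $E_k$ is bounded, and $T_\Omega(s)$ lies in

$$
X=\Big\{s:\ |s|\le1,\ \sum m^2|s_m|^2\le B\Big\},
$$

with $B$ uniform for bounded $h$ and $\kappa$. This set is convex and compact in $\ell^1$.

Up to a constant, the energy is

$$
E[\psi]=E_k-h\,{\rm Re}\,r_q-\tfrac\kappa2\|r\|^2=\min_s\left\{\langle\psi,H_\Omega(he_q+\kappa s)\psi\rangle+\tfrac\kappa2\|s\|^2\right\}, \tag{5}
$$

where the minimum is attained only at $s=r$. Ground states therefore correspond to the minimizers of

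$$
F_\Omega(s)=\lambda_\Omega(he_q+\kappa s)+\tfrac\kappa2\|s\|^2 .
$$

The gradient of $F$ is $\kappa[s-T(s)]$. Equation (3) and the concavity of $\lambda$ give

$$
F(|s|)\le F(s),\qquad F(T(s))\le F(s)-\tfrac\kappa2\|T(s)-s\|^2. \tag{6}
$$

## III. Exact Comparison of Linear States

**Result 1.** *If $J\ge|J'|$, then*

$$
R_\Omega(J)\ge|R_0(J')|. \tag{7}
$$

Take two independent particles, with coordinates $\theta$ and $\theta'$, governed by $H_\Omega(J)$ and $H_0(J')$. Their joint Hamiltonian $\mathcal H$ has a nondegenerate ground state $\psi(\theta)v(\theta')$, with $c_n\ge0$ and $v>0$.

Substitute $\theta=\xi-\eta$ and $\theta'=\xi+\eta$, which preserves the measure on the torus. We regard a two-particle wave function as the kernel $A(\xi,\eta)$ of an operator on the circle. The kinetic energy becomes

$$
\tfrac14(i\partial_\xi+\Omega)^2+\tfrac14(i\partial_\eta-\Omega)^2 .
$$

It acts as $A\mapsto KA+AK$, where $K=\frac14(i\partial+\Omega)^2$.

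For any angle $\beta$, put $C(\xi)=\cos(m\xi-\beta/2)$ and $S(\xi)=\sin(m\xi-\beta/2)$. Then

$$
\begin{aligned}
\cos m\theta&=C(\xi)C(\eta)+S(\xi)S(\eta),\\
\cos(m\theta'-\beta)&=C(\xi)C(\eta)-S(\xi)S(\eta).
\end{aligned} \tag{8}
$$

Write $C_m,S_m$ for these multiplication operators when $\beta=\arg J'_m$. The Hamiltonian is

$$
\mathcal HA=KA+AK-\sum_m\left[(J_m+|J'_m|)\,C_mAC_m+(J_m-|J'_m|)\,S_mAS_m\right].
$$

Both coefficients in the sum are nonnegative. The maps $A\mapsto e^{-\tau K}Ae^{-\tau K}$, $C_mAC_m$ and $S_mAS_m$ all preserve positive semidefinite operators. By its convergent Dyson series, so does $e^{-\tau\mathcal H}$.

Choose $n$ with $c_n>0$ and start from the wave function $e^{in\theta}$. Its kernel $e^{in(\xi-\eta)}$ is positive semidefinite, and its overlap with the ground state is positive. Letting $\tau\to\infty$ shows that the ground-state kernel $A$ is positive semidefinite. Equation (8) now gives, for every $m$ and $\beta$,

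$$
\langle\cos m\theta\rangle-\langle\cos(m\theta'-\beta)\rangle=2\,{\rm Tr}(ASAS)=2\,{\rm Tr}\big[(A^{1/2}SA^{1/2})^2\big]\ge0 .
$$

Maximizing the second average over $\beta$ proves Eq. (7).

In particular, $T_0$ preserves the order of nonnegative sequences, and on them it is nondecreasing in $\gamma$ and $V_0$.

## IV. Spectrum with Lattice

**Result 2.** *There is a state $r^+\ge0$ on the axis such that every state on the axis satisfies $|r|\le r^+$ and $\mu\ge\mu^+$. Each harmonic of $r^+$ is nondecreasing in $\gamma$ and $V_0$. Moreover, there is a nonincreasing threshold $\gamma_s(V_0)$ with the following properties.*

- *For $\gamma<\gamma_s$, every state on the axis is a Bloch state.*
- *For $\gamma>\gamma_s$, $r^+$ is a soliton state. It belongs to a connected set of stationary states that reaches every $\delta\phi\in(-\pi,\pi)$ and contains no Bloch state.*

Let $Y$ be the set of $s\in\ell^1$ with $0\le s\le T_0(s)$. It contains $0$ and lies in $X$. By Eq. (7) it is closed under componentwise maxima. Its componentwise supremum $r^+$ therefore lies in $X$, since any finitely many components of $r^+$ are approximated by a single member of $Y$.

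Every $s\in Y$ obeys $s\le T_0(s)\le T_0(r^+)$, so $r^+\le T_0(r^+)$. Applying $T_0$ again shows that $T_0(r^+)\in Y$. Hence $T_0(r^+)=r^+$.

Now let $r$ be any state on the axis, with or without reflection symmetry. Equation (7) gives $|r|=|T_0(r)|\le T_0(|r|)$. Thus $|r|\in Y$ and $|r|\le r^+$, and Eq. (3) gives $\mu\ge\mu^+$.

The set $Y$ grows with $\gamma$ and $V_0$, so $r^+$ does too. Define $\gamma_s$ as the infimum of the $\gamma$ for which $r^+$ is not Bloch; Sec. VII shows that it is positive and finite. It cannot increase with $V_0$. If $r^+$ is Bloch, then $|r|\le r^+$ forces every state on the axis to be Bloch.

To follow the branch off the axis, let $X^+=\{s\in X:s\ge r^+\}$. This compact convex set is invariant under every $T_\Omega$, because

$$
T_\Omega(s)\ge T_0(r^+)=r^+\qquad(s\in X^+).
$$

We use the continuation theorem [17]: for a continuous family of self-maps of a compact convex subset of a Banach space, indexed by a closed interval, some connected set of fixed points projects onto the whole interval. We apply it to each closed interval in $(-\frac12,\frac12)$ that contains $0$. The resulting sets all contain $r^+$, the only fixed point of $T_0$ in $X^+$, so their union is connected. For $\gamma>\gamma_s$, no member of $X^+$ is Bloch. This completes the proof.

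Thus $\gamma_s$ is the detachment threshold, and a detached branch persists under any further increase of the attraction or the depth. Since $r^+\ge0$, the lowest state on the axis is even about the lattice minimum $\theta=0$ and has a global density maximum there. This proves, for the lowest branch on the axis, the alignment rule observed in Ref. [1].

For a divisor $j<q$ of $q$, rescaling $\theta\to j\theta$ applies the result to densities of period $2\pi/j$. Their threshold is $j^2\gamma_s(V_0/j^2)$, evaluated for $q/j$ sites. This is the lattice counterpart of the criterion $\gamma>j^2\pi/2$.

## V. Effect of Lattice on the Ground State

**Result 3.**

*(a) After a lattice rotation and a constant phase change, every ground state has $c_n\ge0$. It is either a Bloch state or has $r_m>0$ for all $m$. In the second case its density has a single global maximum, at a lattice minimum, and it has $q$ distinct copies.*

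*(b) Let $r\ge0$ be a ground state at $(\gamma,V_0,\Omega)$, and $r'\ge0$ one at $(\gamma',V_0',0)$. If $\gamma>\gamma'$ and $V_0\ge V_0'$, then $r\ge r'$.*

*(c) There is a nonincreasing threshold $\gamma_c(V_0)\ge\gamma_s(V_0)$. For $\gamma<\gamma_c$, all ground states at rest are Bloch states. For $\gamma>\gamma_c$, all ground states are soliton states at every $\Omega$. For each $V_0$, the ground state at rest is unique up to the symmetries in (a), except at countably many $\gamma$.*

For (a), replace $c_n$ by $|c_n|$, and call the new harmonics $r^\bullet$. This keeps $E_k$ fixed and gives $r^\bullet\ge|r|$. By Eq. (5), the new state is also a ground state, with $|r|=r^\bullet$ and $r_q=r_q^\bullet$.

Its eigenvalue equation shows that the support of $|c_n|$ is invariant under shifts by any $m$ with $h\delta_{mq}+\kappa r_m^\bullet>0$. These shifts include $q$ and all differences of support points. The support is therefore a coset of $d\mathbb Z$, where $d$ divides $q$. The equality $|r_d|=r_d^\bullet$ forces the phase of $c_n$ to be linear along this coset, so the two states differ by a rotation and a constant phase. Since $r_q=r_q^\bullet>0$, it is a lattice rotation.

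It remains to exclude $1<d<q$. After minimizing over the phase, $u=|\psi|$ minimizes

$$
\int\left(\tfrac12u'^2+Vu^2-\tfrac\gamma2u^4\right)d\theta+\frac{2\pi^2\Omega^2}{\int u^{-2}d\theta} \tag{9}
$$

among positive normalized functions. Every minimizer is analytic.

Let $\tilde u(\theta)=u(\theta+2\pi/q)$. Both $u$ and $\tilde u$ have period $2\pi/d$ and the same mass per period, so they agree at some $\theta_0$. Replacing $u$ by $\tilde u$ on $[\theta_0,\theta_0+2\pi/d]$ preserves the norm and every integral in Eq. (9). The result is another minimizer. If $d>1$, it coincides with $u$ on an arc, so analyticity gives $\tilde u=u$ and $d=q$. If $d=1$, all harmonics are positive, and $\rho(0)>\rho(\theta)$ at every other point.

For (b), put $a=\kappa r$, $a'=\kappa'r'$ and $D=\max(a'-a,0)$. In these variables, $a$ minimizes $\lambda_\Omega(he_q+a)+\|a\|^2/2\kappa$, and $a'$ minimizes its primed counterpart. Comparing $a$ with $a+D$, and $a'$ with $a'-D$, gives

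$$
\int_0^1D\cdot\left[\frac{a+\tau D}{\kappa}-R_\Omega(he_q+a+\tau D)\right]d\tau\ge0,
$$

$$
\int_0^1D\cdot\left[\frac{a'-D+\tau D}{\kappa'}-R_0(h'e_q+a'-D+\tau D)\right]d\tau\le0 .
$$

We have $a\ge a'-D\ge0$, and $a=a'-D$ on the support of $D$. If $D\ne0$, Eq. (7) and $\kappa>\kappa'$ make the first integral strictly smaller than the second, a contradiction. Hence $a\ge a'$, and Eq. (7) gives $r\ge r'$.

For (c), let $\gamma_c$ be the infimum of the $\gamma$ at which some ground state at rest is a soliton state. Such a state lies on the axis, so $\gamma_c\ge\gamma_s$. The threshold properties follow from (b).

Finally, fix $m$ and $V_0$. By (b), the intervals spanned by the nonnegative ground-state values of $r_m$ at different $\gamma$ have disjoint interiors. Only countably many can have positive length. The harmonics determine the state, so uniqueness follows.

## VI. Stability of States

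Let $\psi$ be the lowest eigenfunction of $H_\Omega(J)$, and let $G$ be the inverse of $H-\lambda$ on its orthogonal complement, with $G\psi=0$. Define the susceptibility

$$
\chi[b]=2\langle W_b\psi,GW_b\psi\rangle .
$$

At a fixed point $r$, second-order perturbation theory gives

$$
F(r+\epsilon b)-F(r)=\tfrac12\kappa\epsilon^2Q[b]+O(\epsilon^3),\qquad Q[b]=\|b\|^2-\kappa\chi[b].
$$

For real $J$ and $b$, the matrix of $\chi$ is $\chi_{ml}=\partial R_m/\partial J_l$. By Eq. (7), its entries are nonnegative when $\Omega=0$ and $J\ge0$.

For a state $u>0$ on the axis, put $L_-=H-\lambda$ and $L_+=L_--2\gamma u^2$. Apart from the phase mode, the squared Bogoliubov frequencies are the eigenvalues of $L_-^{1/2}L_+L_-^{1/2}$ on $u^\perp$. Since $\int W_b^2=\pi\|b\|^2$, all frequencies are real exactly when

$$
L_+|_{u^\perp}\ge0\iff2\gamma\,G^{1/2}u^2G^{1/2}\le1\iff2\gamma\,uGu\le1\iff Q\ge0. \tag{10}
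$$

We then call the state linearly stable.

By Eq. (7), the iterates $T_0^n(0)$ increase to a Bloch state $r^-$. It is the least nonnegative fixed point and is nondecreasing in $\gamma$ and $V_0$. It tends to the linear ground state as $\gamma\to0$, and we take it as the main branch on the axis.

**Result 4.** *The state $r^+$ is linearly stable for all $\gamma$ and $V_0$. There is a nonincreasing threshold $\gamma_i(V_0)\ge\gamma_c(V_0)$ such that $r^-$ has no growing symmetry-breaking mode for $\gamma<\gamma_i$, and has one for $\gamma>\gamma_i$.*

By Eq. (6), the minimum of $F_0$ on $X^+$ is attained at a fixed point, which must be $r^+$. For $r^+\le s\le1$ we then have $F_0(s)\ge F_0(T_0(s))\ge F_0(r^+)$. Thus $Q[b]\ge0$ for finitely supported $b\ge0$.

For real $b$, the signs of $\chi_{ml}$ give $Q[b]\ge Q[|b|]\ge0$. For complex $b$ and $\epsilon>0$, write $|r^++\epsilon b|=r^++\epsilon b'+O(\epsilon^2)$ with $b'$ real. Equation (6) gives $Q[b]\ge Q[b']\ge0$. Finitely supported sequences are dense, so $r^+$ is stable.

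Now let $J\ge0$ be Bloch, with $J_q>0$. Harmonics not divisible by $q$ decouple from the others in $\chi$. Let $\sigma(J)$ be the largest eigenvalue of the compact form $\chi$ on these symmetry-breaking harmonics.

The coefficients of $\psi$ occupy one residue class modulo $q$. On each other class, $H-\lambda$ is positive definite and irreducible, with nonpositive off-diagonal entries. Its inverse $G$ therefore has strictly positive entries there. Hence $\sigma$ is attained at some $b\ge0$, for any $\Omega$.

At $\Omega=0$, let $J\ge J'\ge0$ both be Bloch, and suppose that $q$ divides neither $m$ nor $l$. The $m$th harmonics of $R_0(J)$ and $R_0(J')$ vanish. Applying Eq. (7) to $J+\epsilon e_l$ and $J'+\epsilon e_l$, and dividing by $\epsilon$, gives $\chi_{ml}(J)\ge\chi_{ml}(J')$. Thus

$$
\sigma(J)\ge\sigma(J'). \tag{11}
$$

It follows that $\kappa\sigma(he_q+\kappa r^-)$ is increasing in $\gamma$ and nondecreasing in $V_0$. We define $\gamma_i$ as the point where it passes $1$, and Eq. (10) gives the stability statement. For $\gamma>\gamma_i$, every nonnegative Bloch state on the axis dominates $r^-$ and has $\kappa\sigma>1$. None can be a ground state, so $\gamma_c\le\gamma_i$.

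We will also need an isolation property: *a Bloch fixed point with $\kappa\sigma<1$ is not a limit of soliton fixed points, even as the parameters vary.* To see this, split a nearby fixed point into its Bloch part $s$ and the remainder $b$. Since $T(s)$ is Bloch, $b$ is the symmetry-breaking part of $T(s+b)-T(s)$. The derivative of $T$ is $\kappa\chi$, which is continuous in operator norm. Hence $\|b\|\le[\kappa\sigma+o(1)]\|b\|$, and $b=0$.

## VII. Interplay of Nonlinearity and Lattice

Let $\varphi>0$ be the normalized ground state of Eq. (1) at $\gamma=\Omega=0$, which is a Mathieu function. Put

$$
M=\max\varphi^2,\qquad P=\int\varphi^4d\theta,\qquad I=\int\varphi^{-2}d\theta .
$$

For another density, write $P[\rho]=\int\rho^2$ and $I[\rho]=\int\rho^{-1}$.

**Result 5.** *For every $q\ge2$ and $V_0>0$,*

$$
\frac1{MI}\le\gamma_s\le\gamma_c\le\gamma_i\le\frac{\pi^2}{PI}<\frac\pi2 . \tag{12}
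$$

*All three thresholds tend to $\pi/2$ as $V_0\to0$. As $V_0\to\infty$, they obey*

$$
\ln\gamma_{s,c,i}\sim-\frac4q\sqrt{2V_0}. \tag{13}
$$

*Under rotation, a Bloch ground state further requires $\gamma<\frac\pi2(1-4\Omega^2)$.*

For the upper bound, Eq. (11) lets us replace the self-consistent potential by the bare lattice, $J=he_q$. Define $y(\theta)=(2\pi/I)\int_0^\theta\varphi^{-2}$. The function $\varphi e^{iy}$ acquires the factor $e^{2\pi i/q}$ under a lattice step, so it lies in a symmetry-breaking sector. The form of $H_0(he_q)-\lambda-2\gamma\varphi^2$ on it equals $2\pi^2/I-2\gamma P$. By the equivalences in Eq. (10), $\kappa\sigma>1$ once this is negative. Cauchy–Schwarz gives $PI>2\pi$, because $\varphi$ is not constant.

For a rotating Bloch ground state, vary Eq. (9) along $u(1+\epsilon f)$, with $f$ in a symmetry-breaking sector. Including the norm constraint, the coefficient of $\epsilon^2$ is

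$$
\int\left(\tfrac12\rho f'^2-2\gamma\rho^2f^2-\frac{2\alpha^2f^2}{\rho}\right)d\theta,\qquad \alpha=-\frac{2\pi\Omega}{I[\rho]} .
$$

Sum this over $f=\cos y$ and $f=\sin y$, with $y$ now built from $\rho$. Minimality requires $\gamma P[\rho]I[\rho]\le\pi^2(1-4\Omega^2)$. Since $\rho$ is not constant, the stated condition follows.

For the lower bound, let $u$ be a soliton state on the axis, and let $\tilde u$ be its translate by one site. The function $f=\tilde u/u-1$ changes sign and solves

$$
-(\rho f')'=Uf,\qquad U=2\gamma\rho\,\tilde u(u+\tilde u).
$$

Hölder's inequality gives $\int U\le4\gamma P[\rho]$. Two zeros of $f$ divide the ring into two arcs. On each, Lyapunov's inequality [18] states that $\int\rho^{-1}\int U\ge4$. Combining the arcs by Cauchy–Schwarz gives

$$
\gamma P[\rho]I[\rho]\ge4. \tag{14}
$$

We next compare $u$ with $\varphi$ by writing $u=\varphi w$. The chemical potential lies below the linear ground-state energy, so

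$$
-(\varphi^2w')'\le2\gamma\varphi^2\rho w\le2\gamma Mw_{\max}\,\rho .
$$

Use the coordinate $\int\varphi^{-2}d\theta$, in which the ring has length $I$. The largest and smallest slopes of $w$ then differ by at most $\Delta=2\gamma Mw_{\max}$. Since $w$ must both rise and fall within that length, $w_{\max}-w_{\min}\le\Delta I/4$.

With $x=\gamma MI$, this says $w_{\min}\ge(1-x/2)w_{\max}$. Also $P[\rho]\le Mw_{\max}^2$ and $I[\rho]\le I/w_{\min}^2$. For $x<1$ we obtain

$$
\gamma P[\rho]I[\rho]\le\frac{x}{(1-x/2)^2}<4,
$$

which contradicts Eq. (14). This proves Eq. (12).

Without a lattice and for $\gamma<\pi/2$, the only state on the axis is uniform [1,4], and it has $\kappa\sigma=2\gamma/\pi<1$. Compactness and the isolation property exclude soliton states for small $V_0$. Together with Eq. (12), this gives the limit $\pi/2$.

For a deep lattice, the semiclassical ground-state estimate [19] states that $-\ln\varphi(\theta)$ equals $\int\sqrt{2V}\,d\theta$ from the nearest well, up to a uniform error $o(\sqrt{V_0})$. Hence $\ln I\sim(4/q)\sqrt{2V_0}$. A constant trial function gives $\int\varphi'^2\le V_0$, so that $1/2\pi\le P\le M\le1/2\pi+\sqrt{V_0}$. Equation (13) follows.

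Every attraction, however weak, therefore produces a detached branch and a soliton ground state above a finite depth. As $g\to0$, the required depth is asymptotic to $(q^2/32)\ln^2|g|$.

## VIII. Discontinuous Transition for Three Sites

Without a lattice, the three thresholds coincide and the soliton emerges continuously. For $q=3$, an arbitrarily weak lattice changes this.

**Result 6.** *For $q=3$, any $V_0>0$ and any $|\Omega|<1/2$, a Bloch ground state is never a limit of soliton ground states. Every transition between them is therefore discontinuous. At rest,*

$$
\gamma_s<\gamma_c<\gamma_i . \tag{15}
$$

The mechanism is Landau's cubic invariant, and we show that its coefficient never vanishes. A Bloch ground state has $\kappa\sigma\le1$. Suppose that equality holds, and take a maximizing $b\ge0$. It lies in $\ell^1$, because its entries are proportional to the harmonics of ${\rm Re}(\bar\psi GW_b\psi)\in H^1$. Since $\langle\psi,W_b\psi\rangle=0$, third-order perturbation theory gives

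$$
F(r+\epsilon b)-F(r)=-\kappa^3\epsilon^3\langle GW_b\psi,\,W_b\,GW_b\psi\rangle+O(\epsilon^4).
$$

The vector $W_b\psi$ has nonnegative, nonzero components in both residue classes modulo $3$ that $\psi$ does not occupy. Hence $GW_b\psi$ is strictly positive on both. The operator $W_b$ has nonnegative entries and connects these two classes, so the matrix element is positive. This contradicts minimality. Thus $\kappa\sigma<1$, and the isolation property proves the first claim.

At rest, let $\gamma$ approach $\gamma_c$ from either side. Compactness gives a Bloch ground state at $\gamma_c$. By the first claim, it also gives a nonempty compact set of soliton ground states.

Choose a closed neighborhood of this set in $X$ that contains no Bloch sequence. On its relative boundary, $F_0$ exceeds its minimum. For $\gamma$ slightly below $\gamma_c$, the minimum over the neighborhood is therefore still attained at an interior point $s$. This point is fixed by $T_0$, since otherwise moving toward $T_0(s)$ would lower $F_0$. Hence $\gamma_s<\gamma_c$.

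For $\gamma>\gamma_c$, minimize $F_0$ over Bloch sequences. By Eq. (6), the minimizers can be taken nonnegative and are fixed points, so they dominate $r^-$. As $\gamma\downarrow\gamma_c$, a subsequence converges to a Bloch ground state, for which $\kappa\sigma<1$. Continuity and Eq. (11) then give $\gamma_i>\gamma_c$.

In the window $\gamma_s<\gamma<\gamma_c$, the lowest point on the axis is a linearly stable soliton, while the ground state is still a Bloch wave. A branch that falls below the main branch in a plot of chemical potential thus need not yet be the ground state. Result 6 also shows that the discontinuity of the tight-binding trimer [7] persists at every nonzero depth, with or without rotation.

## IX. Conclusions and Outlook

We have proved that the lattice-induced detachment found numerically in Ref. [1] occurs for every number of sites $q\ge2$ and every attraction. The lattice-free criterion is replaced by three monotone thresholds, bounded at all depths by Eq. (12). The alignment and stability of the lowest state on the axis hold without restriction on the parameters. For three sites, detachment precedes the change of ground state, and the ring is bistable in between.

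Equation (7) requires one of the compared rings to be at rest. We have therefore shown that rotation preserves a soliton ground state, but not that there is a single threshold at each fixed $\Omega\ne0$. We have also not treated the upper split branches, the hook structures, or the branches whose index does not divide $q$. These lie outside the ordered family used here and remain to be described with comparable rigor.
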